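\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[theorem]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sk}[1]{S_k(\Gamma_0(#1))}
\newcommand{\Skplus}[1]{S_k^+(\Gamma_0(#1))}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\begin{document}

\title{Dimensions of the Spaces of Newforms on $\Gamma_0(N)$ without Hecke Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1970, Atkin and Lehner \cite{AL} separated the cusp forms on the group
\[
\Gamma_0(N)=\big\{\mat tuvw\in SL_2(\Z)\colon N\mid v\big\}
\]
into oldforms, which come from lower levels, and newforms. A closed formula for the dimension of the space of newforms was found by Martin \cite{martin}, and independently in weight~2 by Halberstadt and Kraus \cite{HK}. Martin deduces it from the dimension formula for the full space of cusp forms and from the Atkin--Lehner decomposition. The deduction is short, but the decomposition is a substantial theorem. Its usual proof diagonalizes the Hecke operators, describes the forms whose Fourier coefficients vanish at all indices prime to a given integer, and shows that newforms of different levels have different systems of eigenvalues.

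In this paper we prove Martin's formula without any of that theory. We count the oldforms by inclusion--exclusion, and we obtain all of the arithmetic functions in the formula from the action of $SL_2(\Z)$ on the sublattices of $\Z^2$.

Some notation is needed for the statement. Write $S_k(\Gamma)$ for the space of cusp forms of weight $k$ on a group $\Gamma$. The old subspace of $\Sk N$ is spanned by the functions $f(mz)$ with $f\in\Sk d$, $dm\mid N$, and $d<N$. Its orthogonal complement for the Petersson inner product is the space of newforms $\Skplus N$. As in \cite{martin}, we put $g_0(N,k)=\dim\Sk N$ and $g_0^+(N,k)=\dim\Skplus N$. The letters $p$ and $q$ stand for primes, $\mu$ is the M\"obius function, and $\delta(n)$ is $1$ for $n=1$ and $0$ otherwise. Finally, $\chi_{-4}$ and $\chi_{-3}$ are the nonprincipal characters modulo $4$ and $3$.

\begin{theorem}[Martin]
If $N\ge1$ and if $k\ge2$ is even, then
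\[
g_0^+(N,k)=\tfrac{k-1}{12}Ns_0^+(N)-\tfrac12\nu_\infty^+(N)+c_2(k)\nu_2^+(N)+c_3(k)\nu_3^+(N)+\delta\big(\tfrac k2\big)\mu(N),
\]
in the notation of Definitions \ref{mult.def} and \ref{c.def}.
\label{main.theorem}
\end{theorem}

\begin{definition}
The functions $s_0^+$, $\nu_2^+$, $\nu_3^+$, and $\nu_\infty^+$ are multiplicative. The first three take the following values, where $(\nu^+,\chi)$ is either $(\nu_2^+,\chi_{-4})$ or $(\nu_3^+,\chi_{-3})$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & \alpha=1 & \alpha=2 & \alpha=3 & \alpha\ge4\\ \hline
s_0^+(p^\alpha) & 1-\frac1p & 1-\frac1p-\frac1{p^2} & (1-\frac1p)(1-\frac1{p^2}) & (1-\frac1p)(1-\frac1{p^2})\\
\nu^+(p^\alpha),\ \chi(p)=0 & -1 & -1 & 1 & 0\\
\nu^+(p^\alpha),\ \chi(p)=1 & 0 & -1 & 0 & 0\\
\nu^+(p^\alpha),\ \chi(p)=-1 & -2 & 1 & 0 & 0
\end{array}
\]
The value $\nu_\infty^+(p^\alpha)$ is $0$ for odd $\alpha$, is $p-2$ for $\alpha=2$, and is $p^{\alpha/2-2}(p-1)^2$ for even $\alpha\ge4$.
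\label{mult.def}
\end{definition}

\begin{definition}
$c_2(k)=\lfloor\frac k4\rfloor-\frac{k-1}4$ and $c_3(k)=\lfloor\frac k3\rfloor-\frac{k-1}3$.
\label{c.def}
\end{definition}

The idea of the proof is as follows. The old subspace is a sum of two copies of $\Sk{N/p}$ for each $p\mid N$. Inclusion--exclusion gives the dimension of a sum of two subspaces, but in general it fails for three or more. Here it succeeds, because the orthogonal projections attached to one prime preserve the subspaces attached to every other prime. We can therefore treat the primes one at a time, and only two subspaces appear at each step.

Neither of Martin's two inputs is assumed. Apart from basic facts about modular curves and the Hermite and Smith normal forms, we quote only the Riemann--Hurwitz and Riemann--Roch theorems, and the fact that $\Z[i]$ and $\Z[e^{2\pi i/3}]$ are principal ideal domains with zeta-functions $\zeta(s)L(s,\chi_{-4})$ and $\zeta(s)L(s,\chi_{-3})$. The main saving is that Lemmas \ref{coprime.lemma} and \ref{one.prime.lemma} below, with a paragraph of linear algebra, take the place of Atkin--Lehner theory. A smaller saving is that we need no explicit formulas for the numbers of cusps and elliptic points, and no case-by-case convolutions: the whole table above comes from expanding one rational function.

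The other derivations of Theorem \ref{main.theorem} that we know, including those contained in the generalizations by Suda \cite{suda} and Ross \cite{ross}, all rest on the Atkin--Lehner decomposition. The work closest in spirit to ours is that of Carlton \cite{carlton}, who used averaging operators and linear algebra at the separate primes to reprove the Atkin--Lehner theorem on vanishing Fourier coefficients. To reach the decomposition, he still uses Hecke eigenforms and strong multiplicity one. Descriptions of the space of newforms by operators attached to the primes dividing $N$ were given by Li \cite{li} and by Baruch and Purkait \cite{BP}, and our projections are normalized versions of the familiar trace maps. Lemma \ref{one.prime.lemma} is a known preliminary to the classical theory \cite[Theorem 4.6.4]{miyake}, of which we include a short proof.

The ingredients of the count for the full space are also known. Our use of Riemann--Roch is the textbook one \cite[Chapter 3]{DS}. Counting elliptic points by means of ideals is classical \cite[Section 1.6]{shimura}, as is the removal of imprimitive sublattices by a factor of $\zeta(2s)$ (see for instance \cite{BSZ}). The Dirichlet series of $Ns_0^+(N)$ and its Euler factor appear in Risager's work on Maass newforms \cite{risager}.

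In Section \ref{full.section} we compute the Dirichlet series of $g_0(N,k)$. In Section \ref{new.section} we carry out the inclusion--exclusion and deduce Theorem \ref{main.theorem}.

\section{Notation and the Dirichlet series for $g_0$}
\label{full.section}

Fix an even integer $k\ge2$. All Dirichlet series below may be regarded as formal.

\begin{prop}
We have
\begin{multline*}
\sum_{N\ge1}\frac{g_0(N,k)}{N^s}=\frac{\zeta(s)}{\zeta(2s)}\Big(\tfrac{k-1}{12}\zeta(s-1)+c_2(k)L(s,\chi_{-4})+c_3(k)L(s,\chi_{-3})\Big)\\
-\frac{\zeta(s)^2\zeta(2s-1)}{2\zeta(2s)^2}+\delta\big(\tfrac k2\big)\zeta(s).
\end{multline*}
\label{full.prop}
\end{prop}

The proof uses the matrices $R_2=\mat0{-1}10$, $R_3=\mat{-1}{-1}10$, and $T=\mat1101$, which generate, modulo $\pm1$, the stabilizers of $i$, $e^{2\pi i/3}$, and $\infty$ in $SL_2(\Z)$.

\begin{definition}
Let $SL_2(\Z)$ act on the right on $\Gamma_0(N)\backslash SL_2(\Z)$. Then $\psi(N)$ is the size of this set, $\nu_2(N)$ and $\nu_3(N)$ are the numbers of fixed points of $R_2$ and $R_3$, and $\nu_\infty(N)$ is the number of cycles of $T$.
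\label{counts.def}
\end{definition}

\begin{proof}[Proof of Proposition \ref{full.prop}]
We first recall how these four numbers determine the dimension, omitting $N$ from the notation. The covering $X_0(N)\to X_0(1)\cong\mathbb P^1$ of compact modular curves has degree $\psi$. It can ramify only over $i$, $e^{2\pi i/3}$, and $\infty$, where the ramification indices are the cycle lengths of $R_2$, $R_3$, and $T$. By Riemann--Hurwitz, the genus $g$ of $X_0(N)$ satisfies
\begin{equation}
2g-2=-2\psi+\tfrac12(\psi-\nu_2)+\tfrac23(\psi-\nu_3)+(\psi-\nu_\infty)=\tfrac16\psi-\tfrac12\nu_2-\tfrac23\nu_3-\nu_\infty.
\label{genus}
\end{equation}
The map $f\mapsto f(z)(dz)^{k/2}$ identifies $\Sk N$ with the $\frac k2$-fold differentials that are holomorphic except for poles of order at most $\lfloor\frac k4\rfloor$ at the $\nu_2$ elliptic points of order 2, at most $\lfloor\frac k3\rfloor$ at the $\nu_3$ elliptic points of order 3, and at most $\frac k2-1$ at the $\nu_\infty$ cusps. Thus $g_0(N,k)$ is the dimension $\ell(D)$ of the Riemann--Roch space of a divisor with
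\[
\deg D=k(g-1)+\lfloor\tfrac k4\rfloor\nu_2+\lfloor\tfrac k3\rfloor\nu_3+\big(\tfrac k2-1\big)\nu_\infty.
\]
If $k=2$, then $D$ is canonical. If $k\ge4$, then $\deg D-(2g-2)\ge\frac{k-2}{12}\psi>0$ by \eqref{genus}, since $\lfloor\frac k4\rfloor\ge\frac{k-2}4$ and $\lfloor\frac k3\rfloor\ge\frac{k-2}3$. In both cases Riemann--Roch gives $\ell(D)=\deg D-g+1+\delta(\frac k2)$, which by \eqref{genus} reads
\begin{equation}
g_0(N,k)=\tfrac{k-1}{12}\psi+c_2(k)\nu_2+c_3(k)\nu_3-\tfrac12\nu_\infty+\delta\big(\tfrac k2\big).
\label{RR}
\end{equation}

Now let $SL_2(\Z)$ act on the set $\mathcal L_n$ of all sublattices of index $n$ in the lattice $\Z^2$ of row vectors. By the Smith normal form, each orbit contains exactly one of the lattices $e(N\Z\times\Z)$ with $e^2N=n$, and the stabilizer of this lattice is $\Gamma_0(N)$. Hence
\[
\mathcal L_n\cong\bigsqcup_{e^2N=n}\Gamma_0(N)\backslash SL_2(\Z).
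\]
The four counts in Definition \ref{counts.def} are additive over disjoint unions. We may therefore make them on $\mathcal L_n$ instead and divide the resulting Dirichlet series by $\zeta(2s)$.

By the Hermite normal form, the lattices in $\mathcal L_n$ correspond to the bases $(a,b)$, $(0,d)$ with $a,d\ge1$, $ad=n$, and $b$ taken modulo $d$. The matrix $T$ acts by $b\mapsto b+a$. So $\mathcal L_n$ has $\sum_{ad=n}d$ elements, and $T$ has $\sum_{ad=n}\gcd(a,d)$ cycles. Writing $\gcd(a,d)=\sum_{e\mid a,\,e\mid d}\phi(e)$ with Euler's function $\phi$, and using $\sum_e\phi(e)e^{-2s}=\zeta(2s-1)/\zeta(2s)$, we obtain
\begin{equation}
\sum_{N\ge1}\frac{\psi(N)}{N^s}=\frac{\zeta(s)\zeta(s-1)}{\zeta(2s)},\qquad
\sum_{N\ge1}\frac{\nu_\infty(N)}{N^s}=\frac{\zeta(s)^2\zeta(2s-1)}{\zeta(2s)^2}.
\label{psi.series}
\end{equation}
The matrix $R_2$ makes $\Z^2$ a torsion-free, hence free, module of rank one over $\Z[i]$, and so its fixed points in $\mathcal L_n$ correspond to the ideals of norm $n$. The same holds for $R_3$ and $\Z[e^{2\pi i/3}]$. Therefore
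\begin{equation}
\sum_{N\ge1}\frac{\nu_2(N)}{N^s}=\frac{\zeta(s)L(s,\chi_{-4})}{\zeta(2s)},\qquad
\sum_{N\ge1}\frac{\nu_3(N)}{N^s}=\frac{\zeta(s)L(s,\chi_{-3})}{\zeta(2s)}.
\label{nu.series}
\end{equation}
Equations \eqref{RR}--\eqref{nu.series} together give the proposition.
\end{proof}

\section{Inclusion--exclusion and proof of Theorem \ref{main.theorem}}
\label{new.section}

In this section we show that passing to newforms divides the Dirichlet series by $\zeta(s)^2$. Fix $N$, and for positive integers $a$ and $b$ put
\[
V_{a,b}=\begin{cases}
\{f(bz)\colon f\in\Sk{N/ab}\},&\text{if }ab\mid N,\\
0,&\text{otherwise.}
\end{cases}
\]
When $ab\mid N$ we have $V_{a,b}=S_k(\Gamma_{a,b})$, where
\[
\Gamma_{a,b}=\mat b001^{-1}\Gamma_0(N/ab)\mat b001=\big\{\mat t{u/b}vw\in SL_2(\Q)\colon t,u,w\in\Z,\ v\in\tfrac Na\Z\big\}.
\]
These groups grow when $a$ and $b$ are replaced by multiples, so
\[
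V_{ac,bd}\subseteq V_{a,b}\subseteq V_{1,1}=\Sk N
\]
for all $a,b,c,d$. The old subspace is by definition the sum of the $V_{a,b}$ with $ab>1$, and it therefore equals $\sum_{p\mid N}(V_{p,1}+V_{1,p})$. For $\gamma\in SL_2(\Q)$ with bottom row $(v,w)$, we write $(f|\gamma)(z)=(vz+w)^{-k}f(\gamma z)$ as usual.

We need two lemmas, one comparing different primes and one concerning a single prime.

\begin{lemma}
If $ab$ is coprime to $cd$, then the orthogonal projection of $V_{1,1}$ onto $V_{a,b}$ maps $V_{c,d}$ into $V_{ac,bd}$. In particular, it preserves $V_{c,d}$, and $V_{a,b}\cap V_{c,d}=V_{ac,bd}$.
\label{coprime.lemma}
\end{lemma}

\begin{proof}
We may assume that $ab$ and $cd$ both divide $N$, since otherwise one of the two spaces is zero. Then $abcd\mid N$. Let $\gamma_1,\dots,\gamma_m$ represent $\Gamma_{1,1}\backslash\Gamma_{a,b}$. The projection in question is the average $Pf=\frac1m\sum_jf|\gamma_j$. Indeed, $Pf\in V_{a,b}$, and if $F$ is a fundamental domain for $\Gamma_{a,b}$, then $\bigcup_j\gamma_jF$ is one for $\Gamma_{1,1}$, so that for every $h\in V_{a,b}$,
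\[
\langle f,h\rangle=\sum_{j=1}^m\int_F(f|\gamma_j)\,\overline h\,y^{k-2}\,dx\,dy=m\int_F(Pf)\,\overline h\,y^{k-2}\,dx\,dy=\langle Pf,h\rangle.
\]

By coprimality, $\Gamma_{a,b}\cap\Gamma_{c,d}=\Gamma_{1,1}$. The $\gamma_j$ therefore represent distinct cosets in $\Gamma_{c,d}\backslash\Gamma_{ac,bd}$. All of these groups contain $-1$, so their indices are ratios of hyperbolic areas of fundamental domains, and these areas are unchanged by conjugation. Since $\psi$ is multiplicative by \eqref{psi.series},
\[
[\Gamma_{ac,bd}:\Gamma_{c,d}]=\frac{\psi(N/cd)}{\psi(N/abcd)}=\frac{\psi(N)}{\psi(N/ab)}=m.
\]
Thus the $\gamma_j$ represent all of $\Gamma_{c,d}\backslash\Gamma_{ac,bd}$, and so $Pf\in V_{ac,bd}$ whenever $f\in V_{c,d}$.
\end{proof}

\begin{lemma}
If $p\mid N$, then $V_{p,1}\cap V_{1,p}=V_{p,p}$.
\label{one.prime.lemma}
\end{lemma}

\begin{proof}
We already know that $V_{p,p}$ lies in the intersection. Conversely, let $f\in V_{p,1}\cap V_{1,p}$, and put $M=N/p$. Then $f$ is fixed by $\Gamma_0(M)$ and by $A=\mat1{1/p}01$.

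Suppose that $p\mid M$. We must show that every $\gamma=\mat t{u/p}vw\in\Gamma_{p,p}$ fixes $f$. The integers $t$ and $v/p$ are coprime, because $\det\gamma=1$. Replacing $\gamma$ by $A\gamma$ changes $t$ to $t+v/p$, so we may assume that $p\nmid t$. Choose $j$ with $p\mid tj+u$. Then $\gamma A^j\in\Gamma_0(M)$, and hence $\gamma$ fixes $f$.

Suppose that $p\nmid M$. We must show that $f=0$. Let $B=\mat10M1$, and choose $\gamma\in\Gamma_0(M)$ whose first column has the coprime entries $p+M$ and $pM$. This column is $p$ times the first column of $AB$, so $(AB)^{-1}\gamma=\mat p\beta0{1/p}$ for some $\beta\in\Q$. As this matrix fixes $f$, we have $f(z)=p^kf(p^2z+p\beta)$. If the first nonzero Fourier coefficient of $f$ had index $n\ge1$, then that of the right-hand side would have index $p^2n$. Hence $f=0$.
\end{proof}

\begin{prop}
We have $g_0^+(N,k)=\sum_{ab\mid N}\mu(a)\mu(b)\,g_0(N/ab,k)$.
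\label{sieve.prop}
\end{prop}

\begin{proof}
For squarefree $r\mid N$, let $U_r$ be the orthogonal complement of $\sum_{q\mid r}(V_{q,1}+V_{1,q})$ in $V_{1,1}$, and put $d_r(a,b)=\dim(U_r\cap V_{a,b})$. We claim that if $p\mid N$ and $p\nmid rab$, then
\begin{equation}
d_{pr}(a,b)=d_r(a,b)-d_r(pa,b)-d_r(a,pb)+d_r(pa,pb).
\label{step}
\end{equation}

Let $W=U_r\cap V_{a,b}$, and let $P$ be the orthogonal projection onto $V_{p,1}$. By Lemma \ref{coprime.lemma}, $P$ preserves $V_{a,b}$ and all of the $V_{q,1}$ and $V_{1,q}$ with $q\mid r$. Being self-adjoint, it also preserves $U_r$, and hence $W$. If $f\in W$ is orthogonal to $W\cap V_{p,1}$, it follows that $\langle Pf,Pf\rangle=\langle f,Pf\rangle=0$, and so $f$ is orthogonal to all of $V_{p,1}$. The same argument applies to $V_{1,p}$. Therefore $U_{pr}\cap V_{a,b}$ is the orthogonal complement in $W$ of
\[
(W\cap V_{p,1})+(W\cap V_{1,p}).
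\]
By Lemma \ref{coprime.lemma} the two summands are $U_r\cap V_{pa,b}$ and $U_r\cap V_{a,pb}$, and by both lemmas their intersection is $W\cap V_{p,p}=U_r\cap V_{pa,pb}$. The formula for the dimension of a sum of two subspaces now gives \eqref{step}.

If $r$ is the product of all primes dividing $N$, then $g_0^+(N,k)=d_r(1,1)$. Removing the primes from $r$ one at a time by means of \eqref{step}, we arrive at
\[
g_0^+(N,k)=\sum_{a\mid r}\sum_{b\mid r}\mu(a)\mu(b)\dim V_{a,b}.
\]
This is the assertion, since $\dim V_{a,b}$ is $g_0(N/ab,k)$ if $ab\mid N$ and is zero otherwise.
\end{proof}

It remains to read off coefficients.

\begin{proof}[Proof of Theorem \ref{main.theorem}]
By Proposition \ref{sieve.prop}, the Dirichlet series of $g_0^+(N,k)$ is that of $g_0(N,k)$ divided by $\zeta(s)^2$. Proposition \ref{full.prop} therefore yields
\[
\sum_{N\ge1}\frac{g_0^+(N,k)}{N^s}=\frac{\tfrac{k-1}{12}\zeta(s-1)+c_2(k)L(s,\chi_{-4})+c_3(k)L(s,\chi_{-3})}{\zeta(s)\zeta(2s)}-\frac{\zeta(2s-1)}{2\zeta(2s)^2}+\frac{\delta(\frac k2)}{\zeta(s)}.
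\]
Put $x=p^{-s}$. The quotients of $\zeta(s-1)$, $L(s,\chi_{-4})$, and $L(s,\chi_{-3})$ by $\zeta(s)\zeta(2s)$ have the Euler factor
\[
\frac{(1-x)(1-x^2)}{1-\theta x}=1+(\theta-1)x+(\theta^2-\theta-1)x^2+(\theta-1)(\theta^2-1)(x^3+\theta x^4+\theta^2x^5+\cdots),
\]
with $\theta=p$, $\chi_{-4}(p)$, and $\chi_{-3}(p)$, respectively. For $\theta=p$ the coefficient of $x^\alpha$ is $p^\alpha s_0^+(p^\alpha)$, and for $\theta=0,1,-1$ the coefficients are the last three rows of the table in Definition \ref{mult.def}. These three quotients are thus the Dirichlet series of $Ns_0^+(N)$, $\nu_2^+(N)$, and $\nu_3^+(N)$. Next, $\zeta(2s-1)/\zeta(2s)^2$ has the Euler factor
\[
\frac{(1-x^2)^2}{1-px^2}=1+(p-2)x^2+(p-1)^2(x^4+px^6+p^2x^8+\cdots),
\]
so it is the Dirichlet series of $\nu_\infty^+(N)$. Finally, $1/\zeta(s)$ is the Dirichlet series of $\mu(N)$. Comparing coefficients of $N^{-s}$ completes the proof.
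\end{proof}

We remark that the direct sum from which Martin starts,
\[
\Sk N=\bigoplus_{dm\mid N}\{f(mz)\colon f\in\Skplus d\},
\]
is now a consequence. The summands span $\Sk N$ by induction on $N$, and their dimensions add up to $g_0(N,k)$ by Proposition \ref{sieve.prop} and M\"obius inversion. The argument does not give multiplicity one, which Theorem \ref{main.theorem} does not require.

\end{document}
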